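\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assume}{Assumption}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Entropy and curvature: optimal bounds\\ without sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Caputo, M\"unch and Salez proved that a finite Markov chain with Ollivier curvature $\kappa$ contracts relative entropy by a factor $1-\kappa$ in one step, provided its adjoint has non-negative sectional curvature. We determine what remains true without this proviso. For lazy chains on graphs whose adjoint merely has non-negative Ollivier curvature, we find the worst-case entropy contraction and log-Sobolev constants, up to universal factors. They depend on $\kappa$, on the smallest transition probability $p$, and on the probability $\delta$ that a coupling moves two neighbors apart. In particular, a reversible chain always has log-Sobolev constant at least of order $\kappa^{3/2}/\log(1+\sqrt\kappa/p)$, and this cannot be improved. The proof rests on a criterion valid on any finite metric space, which contains the theorem of Caputo, M\"unch and Salez with the same constant. We give an application to Glauber dynamics under Dobrushin's condition.
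\end{abstract}

\section{Introduction}

\paragraph{Geometric contraction.} Let $P$ be an irreducible stochastic matrix on a finite metric space $(\cX,\dist)$ with at least two points. Let $\pi$ be its invariant law and $P^\star$ its adjoint in $L^2(\pi)$. The \emph{curvature} $\kappa(P)$ of Ollivier \cite{Oll} is the largest $\kappa$ such that any two rows $P(x,\cdot)$ and $P(y,\cdot)$ admit a coupling $(X,Y)$ with $\EE[\dist(X,Y)]\le(1-\kappa)\dist(x,y)$. In terms of Lipschitz constants, this gives
\begin{equation}\label{GI}
\forall u\colon\cX\to\dR,\qquad \lip(Pu)\le(1-\kappa(P))\lip(u).
\end{equation}
The matrix $P$ has \emph{non-negative sectional curvature} if any two rows can be coupled so that $\dist(X,Y)\le\dist(x,y)$ almost surely.

\paragraph{Entropic contraction.} Let $H(\mu\,|\,\pi)$ denote relative entropy, and set
\[
\cD(\mu):=H(\mu\,|\,\pi)-H(\mu P\,|\,\pi),\qquad \cE(f,g):=\pi\big(f\,(g-Pg)\big),\qquad \cE(f):=\cE(f,f).
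\]
We write $\alpha,\rho,\beta$ for the largest constants such that, for every probability measure $\mu=f\pi$,
\[
\cD(\mu)\ge\alpha H(\mu\,|\,\pi),\qquad \cE(f,\log f)\ge\rho H(\mu\,|\,\pi),\qquad \cE(\sqrt f)\ge\beta H(\mu\,|\,\pi).
\]
These are the one-step entropy contraction constant, the modified log-Sobolev constant and the log-Sobolev constant. Convexity of the entropy gives $\rho\ge\alpha$, and $\alpha\ge\beta$ when $P$ is \emph{lazy}, meaning that $P(x,x)\ge1/2$ for all $x$.

The main theorem of Caputo, M\"unch and Salez \cite{CMS} states that
\begin{equation}\label{CMS}
P^\star\text{ has non-negative sectional curvature}\quad\Longrightarrow\quad\alpha\ge\kappa(P).
\end{equation}
The hypothesis is fragile: an arbitrarily small chance of increasing the distance destroys it. Yet it cannot simply be deleted, because the Peres-Tetali conjecture $\rho\ge c\,\kappa(P)$ \cite[Conjecture 3.1]{ELL} is false \cite{M1}. Our aim is to find the bound that takes its place. Here and below, $c$ and $C$ are positive universal constants that may change from line to line.

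\paragraph{Main result.} We work in the following setting.

\begin{assume}\label{A}
The matrix $P$ is lazy, its support is symmetric, $\dist$ is the combinatorial distance $\dist(x,y)=\min\{k\ge0\colon P^k(x,y)>0\}$, and $\kappa(P^\star)\ge0$.
\end{assume}

The last condition is weaker than the hypothesis of (\ref{CMS}), and it is automatic for a reversible chain with positive curvature. For $\rho$ and $\beta$, laziness is only a choice of time scale. We write $x\sim y$ when $\dist(x,y)=1$. We say that $P$ has \emph{parameters} $(\kappa,p,\delta)$, where $\kappa,p>0$ and $\delta\ge0$, if
\begin{itemize}
\item $\kappa(P)\ge\kappa$;
\item all non-zero entries of $P$ and $P^\star$ are at least $p$;
\item for all $x\sim y$, some coupling of $P^\star(x,\cdot)$ and $P^\star(y,\cdot)$ satisfies $\PP(\dist(X^\star,Y^\star)>1)\le\delta$.
\end{itemize}
The hypothesis of (\ref{CMS}) corresponds to $\delta=0$, whereas $\delta=1$ is always admissible. Define
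\[
\sigma:=\max\Big\{\sqrt\kappa,\ \log\Big(1+\frac\kappa\delta\Big)\Big\}\in(0,\infty],\qquad F(t):=\frac{t}{\log(1+t/p)},
\]
with $F(\infty):=\infty$. The function $F$ is increasing and at least $p$. Under Assumption \ref{A} we have $p\le1/2$, so that $F(1)<1$.

\begin{theorem}[Main result]\label{th:main}
If $P$ satisfies Assumption \ref{A} and has parameters $(\kappa,p,\delta)$, then
\[
\rho\ \ge\ \alpha\ \ge\ c\,\kappa\,\big(F(\sigma)\wedge1\big)\qquad\text{and}\qquad \beta\ \ge\ c\,\kappa\,F(\sigma\wedge1).
\]
\end{theorem}

These bounds are optimal in all three parameters simultaneously.

\begin{theorem}[Optimality]\label{th:sharp}
For all $0<\kappa\le10^{-4}$, $0<p\le1/8$ and $\delta\ge0$, there is a reversible chain satisfying Assumption \ref{A}, with parameters $(\kappa,p,\delta)$, such that
\[
\alpha\ \le\ C\kappa\,\big(F(\sigma)\wedge1\big)\qquad\text{and}\qquad\beta\ \le\ C\kappa\,F(\sigma\wedge1).
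\]
If $p\ge e^{-1/\kappa}$, the first bound also holds for $\rho$.
\end{theorem}

We do not determine the worst-case order of $\rho$ when $p<e^{-1/\kappa}$. Taking $\delta=1$ shows how much entropy decay follows from curvature alone.

\begin{corollary}\label{co:free}
Let $P$ be lazy and reversible, with curvature at least $\kappa>0$ for the combinatorial distance, and with non-zero entries at least $p$. Then
\[
\rho\ \ge\ \alpha\ \ge\ \beta\ \ge\ \frac{c\,\kappa^{3/2}}{\log(1+\sqrt\kappa/p)}\ \ge\ c\,\kappa p.
\]
\end{corollary}

\paragraph{Arbitrary metrics.} Our starting point is a strengthening of (\ref{CMS}) which does not require Assumption \ref{A}. Fix $\kappa\le\kappa(P)$ and, for $s>0$, set
\[
\psi(s):=\sup\{\lip(\log P^\star e^u)\colon\lip(u)\le s\},\qquad\omega(s):=s-(1-\kappa)\psi(s).
\]
Call $\mu$ \emph{$\Lambda$-regular} if it has full support and $\lip(\log\frac\mu\pi)\le\Lambda$. By convention, every probability measure is $\infty$-regular.

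\begin{theorem}[General criterion]\label{th:general}
For any metric $\dist$, any $\Lambda\in(0,\infty]$ and any $\Lambda$-regular $\mu$,
\[
H(\mu P\,|\,\pi)\le(1-\alpha_\Lambda)H(\mu\,|\,\pi),\qquad\text{where}\qquad
\alpha_\Lambda:=\inf_{\lambda\in(0,\Lambda]\cap\dR}\ \sup_{0<s\le\lambda}\frac{\omega(s)}{\lambda}.
\]
\end{theorem}

The hypothesis of (\ref{CMS}) gives $\psi(s)\le s$, hence $\alpha_\infty\ge\kappa$, and we recover (\ref{CMS}) exactly. The argument of \cite{CMS} amounts to choosing $s=\lambda$. The supremum over $s$ is the new feature: it controls steep densities through the action of $P^\star$ on nearly flat functions, for which a rare increase of the distance does little harm.

\paragraph{Relation to previous works.} M\"unch \cite{M1} proved $\rho\ge\kappa$ for reversible chains with $\delta=0$. This was extended to (\ref{CMS}) in \cite{CMS}, and then to families of kernels on general spaces by Caputo and Salez \cite{CS}. For one kernel on a finite space, the result of \cite{CS} reads $\alpha\ge1-\ell(1-\kappa)$ when the rows of $P^\star$ can be coupled with $\dist(X^\star,Y^\star)\le\ell\,\dist(x,y)$ almost surely. This is the case $\psi(s)\le\ell s$ of Theorem \ref{th:general}. For the combinatorial distance, any failure of non-negative sectional curvature forces $\ell\ge2$, and that bound is then void unless $\kappa>1/2$.

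Salez and Youssef \cite{SY} conjectured that $\beta\ge c\kappa/\log(1/p)$ for all reversible chains. M\"unch \cite{M2} disproved this with chains for which $\kappa$ and $p$ are of order $n^{-2}$ and $\beta\le C/(n^3\log n)$. In terms of $\kappa$ and $p$, the best earlier lower bounds that we know of are
\[
\beta\ge\frac{c\,\kappa^2}{\log(1/p)}\qquad\text{and}\qquad\beta\ge c\,\kappa p^2.
\]
The first comes from the spectral gap and the diameter (see the end of \cite{M2}). The second comes from the isoperimetric inequality of \cite{M1} and Gaussian concentration \cite{ELL,JMR}. Our results go further in three ways.
\begin{enumerate}
\item Corollary \ref{co:free} improves $\kappa^2$ to $\kappa^{3/2}$ and $p^2$ to $p$, and both exponents are optimal. In particular, the counterexample of \cite{M2} is extremal for its parameters.
\item The Salez-Youssef bound holds whenever $\delta=O(\kappa)$, as is typical in path coupling arguments.
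\item The Peres-Tetali bound holds, in the one-step form $\alpha\ge c\varepsilon\kappa$, whenever $\delta\le\kappa p^{\varepsilon}$ with $\varepsilon\in(0,1]$; see Proposition \ref{pr:onestep}.
\end{enumerate}

\paragraph{Sources of the method.} Tracking Lipschitz constants through the map $u\mapsto P\log P^\star e^u$ is the idea of \cite{CMS}, building on \cite{M1}. Entropy inequalities restricted to log-Lipschitz densities go back to Bobkov and Ledoux \cite{BL}, and the role of the Lipschitz scale $\log(1/p)$ was identified in \cite{STY,SY}. Our main new steps are a descent argument (Lemma \ref{lm:descent}) and a Harnack inequality (Lemma \ref{lm:harnack}), which we apply to the solution of a logistic equation. Other borrowed tools are credited where they appear.

\section{Proof of the main result}

We first prove Theorem \ref{th:general}. We then bound $\alpha$ directly, which handles the case $\sigma>1$, and finally bound $\beta$.

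\subsection{A descent argument}
In this subsection the metric is arbitrary. For $w\colon\cX\to\dR$, define
\[
Nw:=w-P\log P^\star e^w,\qquad\pi_w:=\frac{e^w\pi}{\pi(e^w)}.
\]
Neither changes when a constant is added to $w$. We will often use the Gibbs inequality: $\mu(v)\le H(\mu\,|\,\pi)$ whenever $\pi(e^v)\le1$.

\begin{lemma}[Variational formula]\label{lm:var}
For all $\mu$ and $w$, we have $\cD(\mu)\ge\mu(Nw)$, with equality if $\mu=\pi_w$.
\end{lemma}
\begin{proof}
Assume that $\pi(e^w)=1$. Then $\pi_w$ and $\pi_wP$ have densities $e^w$ and $P^\star e^w$, so
\[
\cD(\mu)-\mu(Nw)=H(\mu\,|\,\pi_w)-H(\mu P\,|\,\pi_wP).
\]
This is non-negative by the data processing inequality, and zero if $\mu=\pi_w$.
\end{proof}

\begin{lemma}[Non-linear Poisson equation]\label{lm:poisson}
If $\lip(V)\le\omega(s)$, there is a function $w$ such that $Nw-V$ is constant and $\lip(w)\le s$. If $\lip(V)<\omega(s)$, one can take $\lip(w)<s$.
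\end{lemma}
\begin{proof}
On the compact convex set $\{w\colon\pi(w)=0,\ \lip(w)\le s\}$, consider the continuous map sending $w$ to the centered version of $P\log P^\star e^w+V$. By (\ref{GI}), every function in its range has Lipschitz constant at most
\[
(1-\kappa)\psi(s)+\lip(V)=s-\omega(s)+\lip(V).
\]
The set is thus mapped into itself, and Brouwer's theorem provides the desired $w$.
\end{proof}

The next lemma is an alternating minimization, in the spirit of the Blahut-Arimoto algorithm.

\begin{lemma}[Descent]\label{lm:descent}
Let $a>0$ and $\Lambda\in(0,\infty]$. Suppose that for each $u\colon\cX\to\dR$ with $0<\lip(u)\le\Lambda$, there is $w$ such that $Nw-au$ is constant and $\lip(w)<\lip(u)$. Then $\cD(\mu)\ge aH(\mu\,|\,\pi)$ for every $\Lambda$-regular $\mu$.
\end{lemma}
\begin{proof}
Both sides are continuous in $\mu$, so it suffices to treat finite $\Lambda$. Consider
\[
G(u):=\cD(\pi_u)-aH(\pi_u\,|\,\pi)
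\]
on the compact set $\{u\colon\pi(e^u)=1,\ \lip(u)\le\Lambda\}$. Among its minimizers, pick one, $u$, with the least Lipschitz constant. If $u$ is not constant, take $w$ as in the statement, normalized by $\pi(e^w)=1$. By Lemma \ref{lm:var} and the Gibbs inequality,
\[
G(w)\ \le\ \pi_w(Nw-au)\ =\ \pi_u(Nw-au)\ \le\ G(u),
\]
where the equality holds because $Nw-au$ is constant. This contradicts the choice of $u$. Hence $u=0$ and $\min G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Since $\cD\ge0$, we may assume $\alpha_\Lambda>0$. Fix $a\in(0,\alpha_\Lambda)$. If $0<\lip(u)\le\Lambda$, there is $s\le\lip(u)$ with $\lip(au)<\omega(s)$. Lemma \ref{lm:poisson} then supplies the function $w$ required by Lemma \ref{lm:descent}. It remains to let $a\uparrow\alpha_\Lambda$.
\end{proof}

\subsection{One-step contraction}
Until the end of this section, $P$ satisfies Assumption \ref{A} and has parameters $(\kappa,p,\delta)$. Since one step covers an expected distance of at most $1/2$, the triangle inequality gives $\dist(x,y)\le1+(1-\kappa)\dist(x,y)$. Thus the diameter is at most $1/\kappa$. Set
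\[
s_0:=\frac1{16}\log\Big(1+\frac\kappa\delta\Big)\in(0,\infty].
\]

\begin{lemma}\label{lm:omega}
We have $\omega(s)\ge\kappa s-\log(1/p)$ for all $s>0$, and $\omega(s)\ge\kappa s/2$ for $s\le s_0$.
\end{lemma}
\begin{proof}
Let $\lip(u)\le s$ and $x\sim y$. Since $P^\star e^u(x)\le e^{u(x)+s}$ and $P^\star e^u(y)\ge pe^{u(x)}$, we get $\psi(s)\le s+\log(1/p)$. This proves the first claim.

For the second, assume $u(y)=0$, take the coupling $(X^\star,Y^\star)$ from the definition of $\delta$, and set
\[
U:=u(X^\star)-s\in[-3s,s],\qquad U':=u(Y^\star)\in[-s,s],\qquad Z:=U-U'.
\]
We have $Z\le2s$, and $Z\le0$ when $\dist(X^\star,Y^\star)\le1$, so $\EE[Z_+]\le2s\delta$. The condition $\kappa(P^\star)\ge0$ gives $\EE[Z]\le0$, that is, $\EE[Z_-]\ge\EE[Z_+]$. By the mean value theorem,
\[
\EE[e^U]-\EE[e^{U'}]\le e^s\EE[Z_+]-e^{-3s}\EE[Z_-]\le2s\delta\,(e^s-e^{-3s}).
\]
Dividing by $\EE[e^{U'}]\ge e^{-s}$ and using $\log(1+t)\le t$, we obtain $\psi(s)\le s+4s\delta\sinh(2s)$. Hence $\omega(s)\ge s(\kappa-4\delta\sinh(2s))$, which settles the case $\delta=0$. If $\delta>0$ and $s\le s_0$, then
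\[
\sinh(2s)\le e^{2s}-1\le(1+\kappa/\delta)^{1/8}-1\le\frac{\kappa}{8\delta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:onestep}
We have
\[
\alpha\ \ge\ \frac\kappa4\min\Big\{1,\ \frac{\log(1+\kappa/\delta)}{64\log(1/p)}\Big\}.
\]
\end{proposition}
\begin{proof}
Let $a$ be the right-hand side. We check the hypothesis of Lemma \ref{lm:descent} with $\Lambda=\infty$. Fix $u$ with $\lambda:=\lip(u)>0$.

If $\lambda\le4\log(1/p)$, put $s:=\lambda\wedge s_0$. Then $a\lambda\le\kappa s/4<\omega(s)$, and Lemma \ref{lm:poisson} provides $w$.

Now let $\lambda>4\log(1/p)$. Since $\omega(s)\to\infty$, Lemma \ref{lm:poisson} still provides some $w$ such that $Nw-au$ is constant. We have $Nw\ge0$ at a maximum point of $w$, and the oscillation of $Nw$ is at most $a\lambda/\kappa\le\lambda/4$. Hence $Nw\ge-\lambda/4$ everywhere. Choose $x\sim y$ with $w(y)-w(x)=\lip(w)$. The function $\log P^\star e^w$ is at least $w(y)+\log p$ at $x$, and at least $w(x)+\log p$ at every neighbor of $x$. As $P(x,x)\ge1/2$, this gives
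\[
-\frac\lambda4\ \le\ Nw(x)\ \le\ \log\frac1p-\frac12\lip(w).
\]
Therefore $\lip(w)\le2\log(1/p)+\lambda/2<\lambda$.
\end{proof}

\subsection{The log-Sobolev inequality}
Our plan is to show that a set of small measure has a large Dirichlet eigenvalue. Let $Q:=(P+P^\star)/2$. This matrix is lazy and reversible, satisfies $Q(x,y)\ge p$ for $x\sim y$, and
\[
\cE(\varphi)=\frac12\sum_{x,y}\pi(x)Q(x,y)\big(\varphi(x)-\varphi(y)\big)^2,\qquad\lip(Q\varphi)\le\Big(1-\frac\kappa2\Big)\lip(\varphi).
\]
Applying the last bound to eigenfunctions of $Q$ yields the Poincar\'e inequality
\begin{equation}\label{PI}
\cE(\varphi)\ge\frac\kappa2\var_\pi(\varphi).
\end{equation}
We need two elementary facts. First, the function $\Phi(t):=t^2\log t^2-t^2+1$ satisfies
\begin{equation}\label{Phi}
\forall t\ge0,\qquad(t-1)^2\le\Phi(t)\le C(1+\log_+t)(t-1)^2.
\end{equation}
Second, if $\nu$ is a probability measure, $\varphi\ge0$ and $m:=\nu(\varphi^2)^{1/2}$, then
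\begin{equation}\label{center}
\var_\nu(\varphi)\le\nu\big((\varphi-m)^2\big)=2m(m-\nu(\varphi))\le2\var_\nu(\varphi).
\end{equation}
They allow us to compare $\cD$ with $\cE$. The first inequality below goes back to Miclo \cite{Mi}.

\begin{lemma}\label{lm:compare}
Let $\mu=\varphi^2\pi$ be a probability measure, with $\varphi\ge0$.
\begin{enumerate}[(i)]
\item We have $\cE(\varphi)\le\cD(\mu)\le C\log(e/\varepsilon)\,\cE(\varphi)$, where $\varepsilon>0$ is any lower bound on the non-zero entries of those rows $P^\star(y,\cdot)$ that charge the support of $\mu$.
\item If $\lip(w)\le1$, then $\mu(Nw)\le24\,\cE(\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\nu_y:=P^\star(y,\cdot)$ and $m_y:=\nu_y(\varphi^2)^{1/2}$. Since $\nu_y(y)\ge1/2$,
\[
\tfrac12\nu_y\big((\varphi-\varphi(y))^2\big)\le\var_{\nu_y}(\varphi)\le\nu_y\big((\varphi-\varphi(y))^2\big).
\]
Averaging over $y$ and using (\ref{center}), we find
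\begin{equation}\label{local}
\cE(\varphi)\le\sum_y\pi(y)\,\nu_y\big((\varphi-m_y)^2\big)\le4\,\cE(\varphi).
\end{equation}
States with $m_y=0$ contribute nothing to the sums below and are omitted. We have
\[
\cD(\mu)=\sum_y\pi(y)\,m_y^2\,\nu_y\big(\Phi(\varphi/m_y)\big),
\]
and $\varphi/m_y\le\varepsilon^{-1/2}$ on the support of $\nu_y$. Thus (i) follows from (\ref{Phi}) and (\ref{local}).

Similarly, $\mu(Nw)=\sum_y\pi(y)\nu_y(\varphi^2w_y)$, where $w_y:=w-\log\nu_y(e^w)$. Note that $\nu_y(e^{w_y})=1$, and that $|w_y|\le2$ on the support of $\nu_y$. For $|z|\le2$ and $t\in\dR$,
\[
t^2z=z+2(t-1)z+(t-1)^2z\ \le\ z+\frac{z^2}4+6(t-1)^2\ \le\ e^z-1+6(t-1)^2.
\]
Taking $t=\varphi/m_y$ and $z=w_y$ gives $\nu_y(\varphi^2w_y)\le6\,\nu_y((\varphi-m_y)^2)$, and (ii) follows from (\ref{local}).
\end{proof}

Next come two transport-information inequalities. The first is essentially due to Fathi and Shu \cite{FS}. The second is where $\delta$ enters.

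\begin{lemma}\label{lm:transport}
Let $\mu=\varphi^2\pi$ be as above, and let $v$ satisfy $\pi(e^v)\le1$ and $\lip(v)\le\Lambda<\infty$. Then
\begin{enumerate}[(i)]
\item $\mu(v)\le\dfrac{2\Lambda}\kappa\sqrt{\cE(\varphi)}$;
\item $\mu(v)\le\dfrac{48\Lambda}{\kappa t}\,\cE(\varphi)$ whenever $0<t\le\min\{s_0,1,\Lambda\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $h:=\sum_{k\ge0}Q^k(v-\pi(v))$ satisfies $\lip(h)\le2\Lambda/\kappa$. By Jensen's inequality $\pi(v)\le0$, so $h-Qh\ge v$. Using Cauchy-Schwarz,
\begin{align*}
\mu(v)&\le\frac12\sum_{x\sim y}\pi(x)Q(x,y)\big(\varphi^2(x)-\varphi^2(y)\big)\big(h(x)-h(y)\big)\\
&\le\frac{2\Lambda}\kappa\sqrt{\cE(\varphi)}\,\Big(\frac12\sum_{x\sim y}\pi(x)Q(x,y)\big(\varphi(x)+\varphi(y)\big)^2\Big)^{1/2},
\end{align*}
where the sums run over ordered pairs. The last factor is at most $1$ because $Q$ is lazy.

(ii) Put $a:=\kappa t/(2\Lambda)\le\kappa/2$. By Lemmas \ref{lm:poisson} and \ref{lm:omega}, there is $w$ with $\lip(w)\le t$ such that $Nw-av$ is constant. This constant equals
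\[
\pi_w(Nw-av)\ \ge\ \cD(\pi_w)-aH(\pi_w\,|\,\pi)\ \ge\ 0.
\]
The last step is Theorem \ref{th:general}, since $\pi_w$ is $t$-regular and $\alpha_t\ge\kappa/2$ by Lemma \ref{lm:omega}. Hence $a\mu(v)\le\mu(Nw)\le24\,\cE(\varphi)$, by Lemma \ref{lm:compare}.
\end{proof}

The following estimate has the shape of Wang's dimension-free Harnack inequality \cite{W}. We prove it by doubling the variables, as in the theory of viscosity solutions \cite{CIL}, with a different slope at each of the two points.

\begin{lemma}[Harnack inequality]\label{lm:harnack}
Let $s\in(0,1]$ and $\theta:=6\log(1+s/p)$, so that $\theta\ge s$. If $g\colon\cX\to(0,1]$ satisfies $|Qg-g|\le s^2g$, then
\[
\forall x,y\in\cX,\qquad g(y)\ge g(x)^{\theta/s}e^{-\theta\,\dist(x,y)}.
\]
\end{lemma}
\begin{proof}
Let $u:=\log g\le0$, and let $(x,y)$ maximize $u(x)/s-u(y)/\theta-\dist(x,y)$. On the diagonal this expression is non-positive, so it suffices to rule out $x\ne y$. Suppose that $x\neq y$, and consider the $1$-Lipschitz function
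\[
h(z):=\min_{z'}\Big\{\frac{u(z')}\theta+\dist(z,z')\Big\}\ \le\ \frac{u(z)}\theta.
\]
By the choice of $(x,y)$, the function $u/s-h$ is maximal at $x$, and $h(x)=u(y)/\theta+\dist(x,y)$. As $h$ is $1$-Lipschitz, this forces $h(y)=u(y)/\theta$. Consequently $h(x)-h(y)=\dist(x,y)$ and, for all $z$,
\begin{equation}\label{touch}
u(z)-u(x)\le s\big(h(z)-h(x)\big),\qquad u(z)-u(y)\ge\theta\big(h(z)-h(y)\big).
\end{equation}
Write $Lh:=Qh-h$. The first inequality in (\ref{touch}), together with $e^t\le1+t+t^2$ for $|t|\le1$, gives
\[
1-s^2\le\frac{Qg(x)}{g(x)}\le1+sLh(x)+s^2.
\]
Thus $Lh(x)\ge-2s$. Since $Qh(x)-Qh(y)\le\dist(x,y)=h(x)-h(y)$, we also have $Lh(y)\ge-2s$.

A neighbor $z$ of $y$ on a geodesic to $x$ satisfies $h(z)=h(y)+1$. Using the second inequality in (\ref{touch}) at this neighbor, and together with $e^t\ge1+t$ elsewhere, we get
\[
1+s^2\ge\frac{Qg(y)}{g(y)}\ge1+\theta Lh(y)+p(e^\theta-1-\theta).
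\]
Hence $p(e^\theta-1-\theta)\le s^2+2s\theta\le3s\theta$. This is impossible, because
\[
e^\theta-1-\theta\ge\theta(e^{\theta/2}-1)=\theta\big((1+s/p)^3-1\big)>3s\theta/p.\qedhere
\]
\end{proof}

For a non-empty set $A\subseteq\cX$, let $\lambda_A$ be the minimum of $\cE(\varphi)$ over all $\varphi$ supported in $A$ with $\pi(\varphi^2)=1$. From now on, write $\tau:=\sigma\wedge1\in[\sqrt\kappa,1]$.

\begin{proposition}\label{pr:profile}
If $\pi(A)\le1/2$, then $\lambda_A\ge c\,\kappa F(\tau)\log\frac1{\pi(A)}$.
\end{proposition}
\begin{proof}
Let $\varphi\ge0$ achieve $\lambda_A$, and put $\mu:=\varphi^2\pi$. We have
\begin{equation}\label{range}
\kappa/4\le\lambda_A\le1/2.
\end{equation}
The lower bound follows from (\ref{PI}) and $\pi(\varphi)^2\le\pi(A)$. For the upper bound, test a function supported at a single point.

\emph{Step 1: a logistic equation.} We replace $\varphi$ by a bounded function to which Lemma \ref{lm:harnack} applies. The functional
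\[
J(g):=2\lambda_A\,\pi\Big(\one_Ag^2-\frac23|g|^3\Big)-\cE(g)
\]
tends to $-\infty$ at infinity, is positive at small positive multiples of $\varphi$, and satisfies $J(|g|)\ge J(g)$. It therefore has a non-zero maximizer $g\ge0$, which solves
\begin{equation}\label{logistic}
g-Qg=2\lambda_A\,g\,(\one_A-g).
\end{equation}
Irreducibility forces $g>0$. Evaluating (\ref{logistic}) at a maximum point of $g$ shows that $g\le1$, and integrating it gives $\pi(g^2)=\pi(g\one_A)\le\pi(A)$. Next, the pointwise inequality
\[
\Big(\frac{\varphi^2(x)}{g(x)}-\frac{\varphi^2(y)}{g(y)}\Big)\big(g(x)-g(y)\big)\le\big(\varphi(x)-\varphi(y)\big)^2
\]
and the reversibility of $Q$ yield
\[
2\lambda_A\big(1-\mu(g)\big)=\pi\Big(\frac{\varphi^2}g(g-Qg)\Big)\le\cE(\varphi)=\lambda_A.
\]
So $\mu(g)\ge1/2$, and the set $B:=\{g\ge1/4\}$ has $\mu(B)\ge1/3$.

\emph{Step 2: a Lipschitz test function.} Put $s:=\max\{\sqrt{2\lambda_A},\tau\}\le1$ and $\theta:=6\log(1+s/p)$. By (\ref{logistic}), we have $|Qg-g|\le s^2g$. Lemma \ref{lm:harnack} gives
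\[
\frac{g^2}{\pi(A)}\ge e^{\ell-2\theta\,\dist(\cdot,B)},\qquad\text{where}\qquad\ell:=\log\frac1{\pi(A)}-\frac{2\theta}s\log4.
\]
Define $v:=(\ell-2\theta\,\dist(\cdot,B))_+-\log2$. Then $\lip(v)\le2\theta$, and $\pi(e^v)\le1$ because $2e^v\le1+g^2/\pi(A)$. Moreover $\mu(v)\ge\ell/3-\log2$. Since $\theta\ge s$, it follows that
\begin{equation}\label{volume}
\log\frac1{\pi(A)}\le\frac{5\theta}s+3\mu(v).
\end{equation}

\emph{Step 3: conclusion.} We claim that $\mu(v)\le C\theta\lambda_A/(s\kappa)$. If $s\le2\sqrt{\lambda_A}$, this follows from Lemma \ref{lm:transport}(i). Otherwise, (\ref{range}) gives $s=\tau>\sqrt\kappa$. Then $\sigma=16s_0$, and the claim follows from Lemma \ref{lm:transport}(ii) with $\Lambda=2\theta$ and $t=s/16$. Inserting the claim into (\ref{volume}) and using (\ref{range}) once more, we obtain
\[
\log\frac1{\pi(A)}\le C\,\frac\theta s\,\frac{\lambda_A}\kappa.
\]
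This concludes the proof, because $\theta/s=6/F(s)\le6/F(\tau)$.
\end{proof}

The passage from Dirichlet eigenvalues to the log-Sobolev inequality is classical (see \cite{GMT,HP}). We include it for completeness.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\varphi\ge0$ with $\pi(\varphi^2)=1$, and set $\varphi_k:=(\varphi-2^k)_+\wedge2^k$ for $k\ge1$. The support of $\varphi_k$ has measure at most $4^{-k}$, and $\sum_k|\varphi_k(x)-\varphi_k(y)|\le|\varphi(x)-\varphi(y)|$. By Proposition \ref{pr:profile},
\[
\cE(\varphi)\ge\sum_{k\ge1}\cE(\varphi_k)\ge c\,\kappa F(\tau)\sum_{k\ge1}k4^k\,\pi(\varphi\ge2^{k+1}).
\]
On the other hand, (\ref{Phi}) implies $\Phi(t)\le C(t-1)^2+C\sum_{k\ge1}k4^k\one_{t\ge2^{k+1}}$. Using (\ref{center}), (\ref{PI}) and $F(\tau)<1$, we deduce that
\[
H(\varphi^2\pi\,|\,\pi)=\pi(\Phi(\varphi))\le\frac{C\,\cE(\varphi)}{\kappa F(\tau)}.
\]
This is the bound on $\beta$. When $\sigma\le1$, it implies the bound on $\alpha$, since $\alpha\ge\beta$ by Lemma \ref{lm:compare}(i). When $\sigma>1$, we have $\sigma=\log(1+\kappa/\delta)$ and $F(\sigma)\le\sigma/\log(1/p)$, so Proposition \ref{pr:onestep} gives the result.
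\end{proof}

\section{Applications}

We now consider two families of chains, which were treated in \cite{CMS} under conditions ensuring non-negative sectional curvature. The first family also shows that our bounds are optimal.

\subsection{Birth and Death Processes}
Consider a lazy irreducible chain on $\{0,\ldots,n\}$ that jumps from $x$ to $x\pm1$ with probability $q_\pm(x)$, where $q_-(0)=q_+(n)=0$. It is reversible, with $\pi(x)q_-(x)=\pi(x-1)q_+(x-1)$. Under the monotone coupling of the rows $x$ and $x+1$, the difference $Y-X$ lies in $\{0,1,2\}$. Computing its mean and the probability that it equals $2$ shows that one may take
\begin{align}
\kappa&=\min_{x<n}\big\{q_+(x)-q_+(x+1)+q_-(x+1)-q_-(x)\big\},\label{bd1}\\
\delta&=\max_{x<n}\big\{(q_+(x+1)-q_+(x))_++(q_-(x)-q_-(x+1))_+\big\}.\label{bd2}
\end{align}
Theorem \ref{th:main} thus applies whenever (\ref{bd1}) is positive, whether or not the rates are monotone.

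The extremal chains below follow the design of M\"unch \cite{M2}: a slow region, in which $\pi$ decays quickly, is followed by a faster one. We let the speed increase gradually in order to control $\delta$.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\emph{The chain.} Given $(\kappa,p,\delta)$, recall that $\tau=\sigma\wedge1\ge\sqrt\kappa$, and set
\[
\eta:=\frac{\kappa e^{-\sigma}}\tau,\qquad R:=\Big\lceil\frac\tau{100\kappa}\Big\rceil,\qquad n:=5R.
\]
We have $\eta\le\delta$: this is clear if $\delta=0$, and otherwise $\kappa/\delta\le e^\sigma-1\le\tau e^\sigma$. Since $\kappa\le10^{-4}$, we also have
\begin{equation}\label{sizes}
\frac\tau{100}\le\kappa R\le\frac\tau{50},\qquad\frac{e^{-\sigma}}{100}\le\eta R\le\frac1{50},\qquad\eta\le\tau,\qquad\frac1{R^2}\le10^4\kappa\le10^4\tau^2.
\end{equation}
Apart from the boundary values $q_-(0)=q_+(n)=0$, define
\[
q_+(x):=p+\eta(x-2R)_+,\qquad q_-(x):=p+\eta(x-2R)_++\kappa x.
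\]
The chain is lazy, because $q_++q_-\le2p+6\eta R+5\kappa R<1/2$. The minimum in (\ref{bd1}) is at least $\kappa$ and the maximum in (\ref{bd2}) is at most $\eta$, so the chain has parameters $(\kappa,p,\delta)$.

\emph{The constant $\beta$.} Let $\mu=f\pi$ be the probability measure proportional to $(x-4R)_+^4$. Its support is $S:=\{4R+1,\ldots,5R\}$. The law $\pi$ is decreasing, and $\pi(x)\le\pi(x-1)/(1+\kappa R/p)$ for $R<x\le2R$. As $R\pi(R)\le1$, we get $\pi(S)\le R\pi(2R)\le(1+\kappa R/p)^{-R}$. Hence
\begin{equation}\label{entlow}
H(\mu\,|\,\pi)\ge\log\frac1{\pi(S)}\ge R\log\Big(1+\frac{\kappa R}p\Big)\ge\frac{c\,\tau^2}{\kappa F(\tau)}.
\end{equation}
For $x\in S$, (\ref{sizes}) gives $0\le q_-(x)-q_+(x-1)\le2\tau$ and $q_-(x)\ge(e^{-\sigma}+\tau)/100\ge1/100$. Also, $(\sqrt{\mu(x)}-\sqrt{\mu(x-1)})^2\le20/R^3$. Therefore,
\begin{align}
\cE(\sqrt f)&=\sum_{x\in S}\Big(\sqrt{\mu(x)q_-(x)}-\sqrt{\mu(x-1)q_+(x-1)}\Big)^2\notag\\
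&\le\frac{40}{R^2}+2\max_{x\in S}\frac{(q_-(x)-q_+(x-1))^2}{q_-(x)}\ \le\ C\tau^2.\label{energy}
\end{align}
Together with (\ref{entlow}), this proves $\beta\le C\kappa F(\tau)$.

\emph{The constant $\alpha$.} The rows that charge $S$ have all their non-zero entries at least $\varepsilon:=p+\eta R$. By (\ref{sizes}),
\[
K:=\log(e/\varepsilon)\le C\min\{1+\sigma,\ \log(1+1/p)\}.
\]
Lemma \ref{lm:compare}(i), (\ref{entlow}) and (\ref{energy}) give $\alpha\le C\kappa KF(\tau)$. It remains to see that
\begin{equation}\label{K}
KF(\tau)\le C\big(F(\sigma)\wedge1\big).
\end{equation}
This is clear if $\sigma\le1$ or $\sigma=\infty$. Otherwise, it follows from $F(\tau)=1/\log(1+1/p)$ and $\log(1+\sigma/p)\le2\max\{\sigma,\log(1+1/p)\}$.

\emph{The constant $\rho$.} Assume $\log(1/p)\le1/\kappa$, and let $\tilde\mu$ have density $\tilde f:=(1+f)/2$. Then $H(\tilde\mu\,|\,\pi)\ge\frac12H(\mu\,|\,\pi)-\log2$. Since $\pi(S)\le1/5$, Pinsker's inequality also gives $H(\tilde\mu\,|\,\pi)\ge c$. Together, these bounds imply $H(\tilde\mu\,|\,\pi)\ge cH(\mu\,|\,\pi)$. Next,
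\[
\cE(\tilde f,\log\tilde f)=\frac12\sum_{x\in S}\pi(x)q_-(x)\big(f(x)-f(x-1)\big)\log\frac{1+f(x)}{1+f(x-1)}.
\]
For $x\ge4R+2$, the ratio $t:=f(x)/f(x-1)$ lies in $[1,16/\varepsilon]$, and the logarithm is at most $\log t$. As $(t-1)\log t\le C(1+\log t)(\sqrt t-1)^2$, these terms contribute at most $CK\cE(\sqrt f)$. For $x=4R+1$, we have $\mu(x)\le5/R^5$ and $\pi(x)\ge p^n/(n+1)$, so the remaining term is at most
\[
\mu(x)\log\Big(1+\frac1{\pi(x)}\Big)\le\frac{C\log(1/p)}{R^4}\le C\kappa\le C\tau^2.
\]
Thus $\cE(\tilde f,\log\tilde f)\le CK\tau^2$, and (\ref{entlow}) and (\ref{K}) complete the proof.
\end{proof}

\subsection{Glauber Dynamics}
Let $\pi$ be a fully supported law on $\mathbb S^n$, where $2\le|\mathbb S|<\infty$. Write $\pi_i(\cdot|x)$ for the conditional law of the $i$-th coordinate given the others, $\var_i$ for the corresponding conditional variance, and $b$ for the smallest of these conditional probabilities. Define
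\[
r:=\max_{i,x,y}\ \sum_{j\ne i}\dist_{\textsc{tv}}\big(\pi_j(\cdot|x),\pi_j(\cdot|y)\big),
\]
where $x$ and $y$ range over configurations that differ only at $i$. Dobrushin's condition, in the form where each site exerts a total influence less than $1$, implies $r<1$.

\begin{corollary}
If $r<1$, then for every probability measure $\mu=f\pi$,
\[
H(\mu\,|\,\pi)\le\frac{C\log(n/b)}{(1-r)^2}\sum_{i=1}^n\pi\big(\var_i(\sqrt f)\big).
\]
\end{corollary}
\begin{proof}
Let $P$ stay put with probability $1/2$, and otherwise resample a uniformly chosen coordinate from its conditional law. This chain is reversible, its combinatorial distance is the Hamming distance, and $\cE(\varphi)=\frac1{2n}\sum_i\pi(\var_i(\varphi))$. Couple two neighboring configurations by updating the same coordinate with a maximal coupling. Their distance drops to $0$ with probability $1/(2n)$, and rises to $2$ with probability at most $r/(2n)$. So $P$ has parameters
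\[
\kappa=\frac{1-r}{2n},\qquad p=\frac b{2n},\qquad\delta=\frac r{2n}.
\]
Then $\sigma\ge\log(1/r)\ge1-r$, and Theorem \ref{th:main} gives $\beta\ge c\,\kappa(1-r)/\log(1+2n/b)$.
\end{proof}

Unlike the corresponding result of \cite{CMS}, this corollary does not require the influences to be smaller than individual conditional probabilities. Unlike \cite{BCC}, it requires no bound on the degree of the interaction graph. Marton's inequality \cite{Ma}, proved under an $\ell^2$ version of Dobrushin's condition, has no factor $\log n$ but is polynomial in $1/b$. A factor $\log(1/b)$ is necessary even for product measures, as one sees by conditioning a single coordinate on a value of probability $b$. For fixed $r$, our estimate therefore has the optimal order whenever $b\le1/n$.

\end{document}
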